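# Exact order parameters of a one-dimensional fermion model with interchain tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable model of two fermion chains coupled by pair tunneling is shown to have long-range order at every density and for every tunneling rate $V\ne1$. For $V<1$ the electrons spontaneously favour one chain. For $V>1$ the pairing orders the particle-number parity. Both order parameters are obtained exactly as a ratio of two Fredholm determinants, without a string hypothesis. At low density Baxter's polarization formula is recovered, and at $V=1$ both order parameters vanish with an essential singularity.

&nbsp;

The tunneling of electron pairs between layers has long been discussed as a source of superconductivity [1], and solvable models allow one to test what order it produces. Bariev, Klümper, Schadschneider and Zittartz [2] solved such a model for two chains. They obtained its critical exponents from conformal field theory and related them to those of the chain with correlated hopping [3]. Many integrable generalizations have followed [4], but much less is known about order parameters. For correlated hopping, Chhajlany et al. [5] found a hidden string order, exactly at a free-fermion point and numerically elsewhere. Parity order is generally expected in spin-gapped liquids [6]. The closest exact result is Baxter's staggered polarization of the gapped XXZ chain [7], which was rederived with Fredholm determinants in [8]. To our knowledge no such formula has been found for the gapless models of [2,3].

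Here we calculate the order parameters of the model [2] for all densities and couplings. They are given in (30) by $\det(1-K)/\det(1+K)$ times an elementary function of the density, where $K$ is the kernel of the ground-state integral equation. In particular, the regime described in [2] by independently moving electrons turns out to break the symmetry between the chains. We also obtain the complete distribution (29) of the sublattice imbalance in the model [3].

We number the sites along a zigzag line, with odd $x$ on chain 1 and even $x$ on chain 2. The Hamiltonian of [2] then reads

$$
{\cal H}=-\sum_{x=1}^{2L}{\cal P}\left[c^+_{x+2}c_x+V\,c^+_{x+1}c^+_{x+3}c_{x+2}c_x+h.c.\right]{\cal P},\tag{1}
$$

where ${\cal P}$ forbids electrons on neighbouring sites and $V=e^{-\eta}\neq1$. There are $N=N_1+N_2$ electrons, and $N/L\to\rho$ with $0<\rho<1$. We put $c_{x+2L}=(-1)^{N-1}c_x$, so that no off-diagonal element is positive.

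The parities of $N$ and $2L$ are chosen to make the order visible in an expectation value. For $V<1$ we take the periodic ladder ($2L$ even) with $N$ odd. The parity of $N_2$ is conserved, and $x\to x+1$ exchanges its two values. Of the two resulting ground states we select the one with $N_2$ even. For $V>1$ we take $N$ even and $2L$ odd, which joins the chains crosswise. The order parameters are

$$
P=\lim\frac{\langle N_1-N_2\rangle}{N}\quad(V<1),\qquad \Pi=\lim\langle(-1)^{N_2}\rangle\quad(V>1).\tag{2}
$$

In the second case the product of two translates of $(-1)^{N_2}$ is the parity string $(-1)^{n_x+\dots+n_{y-1}}$. By the Schwarz inequality, $P^2$ and $\Pi^2$ are therefore asymptotic lower bounds for $\langle(N_1-N_2)^2\rangle/N^2$ and for the ring average of this string.

We first remove the constraint by the usual contraction of hard rods [9]. Let $g_i+2$ be the distance from electron $i$ to electron $i+1$. The terms of (1) produce the moves

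$$
(g_{i-1},g_i)\leftrightarrow(g_{i-1}+2,g_i-2),\qquad (g_{i-1},0,g_{i+1})\leftrightarrow(g_{i-1}+1,0,g_{i+1}-1)\tag{3}
$$

with amplitudes $1$ and $V$. Now place $N$ hard-core bosons at distances $g_i+1$ on a ring with sites $0,\dots,m-1$. Here $m=2L-N=2\ell+1$ is odd, and there are $n=m-N$ holes. The moves (3) become hops by two sites, with amplitude $1$ over an empty site and $V$ over an occupied one. This is the model [3]. Its holes obey the same Hamiltonian with $V\to1/V$, multiplied by $V$.

Since $m$ is odd, all configurations of the ring are connected. By the Perron–Frobenius theorem its ground state is unique and is a positive cyclic function of the $g_i$. The same function is a ground state of (1). It is unique in the sectors chosen above, because every configuration can be contracted to one cluster, which can be moved in steps of two.

Let $x_1<\dots<x_N$ be the positions on the ring, and let $N_o$ of them be odd. We define

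$$
h=N_o-\tfrac{N-1}{2}\quad(N\ {\rm odd}),\qquad h=\tfrac N2-N_o\quad(N\ {\rm even}),\tag{4}
$$

so that $(-1)^h=(-1)^{\sum(x_i-i+1)}$. For given gaps, $x_1$ runs from $0$ to $g_N$, and the mean of $g_N+1$ over the gap distribution is $m/N$.

For odd $N$ let $\sigma_i=\pm1$ label the chain of electron $i$. As $N_2$ is even, $\sigma_1=(-1)^{g_2+g_4+\dots+g_{N-1}}$. Hence $(-1)^h=(-1)^{x_1}\sigma_1$, and the sum over $x_1$ gives $(\sigma_1+\sigma_N)/2$.

For even $N$ both $(-1)^h$ and $(-1)^{N_2}$ equal $(-1)^{g_1+g_3+\dots+g_{N-1}}$. This sign is weighted with $g_N+1$ on the ring and with $g_N+2$ on the ladder. Its unweighted mean vanishes, since a cyclic shift reverses it. We obtain

$$
\langle N_1-N_2\rangle=m\langle(-1)^h\rangle\quad(N\ {\rm odd}),\qquad 2L\langle(-1)^{N_2}\rangle=m\langle(-1)^h\rangle\quad(N\ {\rm even}).\tag{5}
$$

On an odd ring the sublattice particle numbers are not conserved, so the nested ansatz of [2,3] does not apply. (For $V=0$ see [10].) We use instead the algebra with generators $\theta_x$, $x\in\mathbb Z$, and relations

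$$
\begin{aligned}
\theta_x\theta_y&=-\theta_y\theta_x &&(y-x\ {\rm even}),\\
\theta_y\theta_x+\theta_{x+1}\theta_{y-1}&=V(\theta_x\theta_y+\theta_{y-1}\theta_{x+1}) &&(y-x\ {\rm odd}).
\end{aligned}\tag{6}
$$

This is the two-component $q$-wedge algebra of Kashiwara, Miwa and Stern with $q=-V$. We need their result that the words $\theta_{x_1}\cdots\theta_{x_N}$ with $x_1<\dots<x_N$ form a basis when $q$ is not a root of unity ([11], Proposition 1.3).

Put $a_i=\theta_{2i}$ and $b_j=\theta_{2j+1}$. If $a_ib_j$ is represented by $u^iv^j$, then $b_ja_i$ is represented by the Laurent polynomial

$$
\alpha(u,v)\left[u^iv^j-\kappa(u,v)\,u^jv^i\right],\qquad
\alpha(u,v)=\frac{u-V^2v}{V(u-v)},\quad \kappa(u,v)=\frac{(1-V^2)u}{u-V^2v}.\tag{7}
$$

To see this, write $u^iv^j=p_1+p_2/v$ with symmetric $p_1,p_2$. Both (6) and (7) multiply the first part by $V$ and the second by $1/V$.

We call a word sorted if all $a$'s precede all $b$'s, each with increasing indices. Sorting by (7) never leaves the interval of sites spanned by a word. A count of dimensions in each interval then shows that the sorted words also form a basis.

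Suppose that $a_ib_{j_1}\cdots b_{j_r}$ is given the value $u^i\det(v_k^{j_l})$, or that $a_{i_1}\cdots a_{i_p}b_j$ is given the value $\det(u_k^{i_l})v^j$. Then, respectively,

$$
\begin{aligned}
b_{j_1}\cdots b_{j_r}a_i&\mapsto\prod_k\alpha(u,v_k)\;\det\left[t^{j_1},\dots,t^{j_r},\kappa(u,t)t^i\right]_{t=v_1,\dots,v_r,u},\\
b_ja_{i_1}\cdots a_{i_p}&\mapsto\prod_k\alpha(u_k,v)\;\det\left[\kappa(t,v)t^j,t^{i_1},\dots,t^{i_p}\right]_{t=v,u_1,\dots,u_p}.
\end{aligned}\tag{8}
$$

Indeed, repeated use of (7) gives a sum of plane waves which is antisymmetric in letters of the same kind. It is fixed by the term without exchange of variables and by the terms with an exchange in the last step only. These agree with (8).

We now define a linear functional $\psi$ on words of length $N$. On sorted words it is a single determinant,

$$
\psi(a_{i_1}\cdots a_{i_p}b_{j_1}\cdots b_{j_r})=\det\left[u^{i_1},\dots,u^{i_p},\epsilon u^{j_1-\ell},\dots,\epsilon u^{j_r-\ell}\right]_{u=u_1,\dots,u_N},\tag{9}
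$$

with $\epsilon=(-1)^{N-1}$ and distinct $u_j$. This form is suggested by the separation of variables for the antiperiodic XXZ chain [12]. The Bethe equations involve $n$ further parameters $w_l$ for the holes,

$$
\sum_{j=1}^Nu_j^k+V^{|k|}\sum_{l=1}^n(-w_l)^k=0\quad(1\le|k|\le\ell),\qquad \prod_ju_j\prod_lw_l=1.\tag{10}
$$

We claim that they imply the periodicity $\psi(\theta_x\Omega)=\psi(\Omega\theta_{x+m})$ for every word $\Omega$ of length $N-1$.

We may take $\Omega$ sorted. For even $x$ the claim is then evident from (9). For $\theta_x=b_j$ we sort both sides by (8). We compare the terms in which $j$ is carried by a root $t$, and the $a$'s and $b$'s of $\Omega$ by sets $A$ and $B$ of roots. They agree if

$$
\epsilon\sum_{v\in A\cup t}v^{-\ell}\kappa(t,v)\prod_{u\in(A\cup t)\setminus v}\alpha(u,v)
=t\sum_{u\in B\cup t}u^{\ell}\kappa(u,t)\prod_{v\in(B\cup t)\setminus u}\alpha(u,v).\tag{11}
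$$

By the residue theorem the two sides are the coefficients of $x^\ell$ in

$$
\epsilon V^{-|A|}\frac{\prod_A(1-V^2x/u)}{\prod_{A\cup t}(1-x/u)}\qquad{\rm and}\qquad tV^{-|B|}\frac{\prod_B(1-V^2xv)}{\prod_{B\cup t}(1-xv)}.
$$

Equations (10) give $\prod_j(1-xu_j^{\pm1})\prod_l(1+Vxw_l^{\pm1})=1+O(x^{\ell+1})$, which removes the denominators. Let $Z$ consist of the $2\ell$ numbers $u/V^2$ ($u\in A$), $v\in B$ and $-w_l/V$. Up to a common sign, the two coefficients become $\epsilon V^{-|A|}e_\ell(Z^{-1})$ and $tV^{2\ell-|B|}e_\ell(Z)$, where $e_\ell$ is the elementary symmetric polynomial. They are equal because $\prod Z=\epsilon V^{-2|A|-n}/t$.

The derivations $\theta_x\to\theta_{x\pm2}$ preserve (6) and multiply $\psi$ by $\sum u_j^{\pm1}$. Since $\theta_x^2=0$ and $\theta_{x+1}\theta_x=V\theta_x\theta_{x+1}$, they act on increasing words exactly as the hopping terms do. Thus $\psi(\theta_{x_1}\cdots\theta_{x_N})$ solves the eigenvalue equation of the ring with

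$$
E=-\sum_j(u_j+u_j^{-1}).\tag{12}
$$

Equations (10) are invariant under $u\leftrightarrow w$, $V\to1/V$. They therefore give a second solution $\chi$, written in the positions of the holes.

The scalar product of $\psi$ and $\chi$ is again a determinant. (Dual descriptions of a Bethe state were used for scalar products in [13]. Determinants for rational $gl(2|1)$ models were found in [14].) Let $\bar\theta_x$ obey (6) with $1/V$ and anticommute with all $\theta_y$. Put ${\bf a}_i=(-V)^{-i}a_i+\bar a_i$ and ${\bf b}^{(\ell)}_j=(-V)^{j-\ell}b_j+\bar b_j$. Then

$$
(\theta_0+\bar\theta_0)\cdots(\theta_{2\ell}+\bar\theta_{2\ell})=V^{\ell(\ell+1)/2}\,{\bf a}_0\cdots{\bf a}_\ell\,{\bf b}^{(\ell)}_0\cdots{\bf b}^{(\ell)}_{\ell-1}.\tag{13}
$$

We prove (13) by induction from the trivial case $\ell=0$. Sorting gives

$$
{\bf b}^{(\ell-1)}_0\cdots{\bf b}^{(\ell-1)}_{\ell-1}(a_\ell+\bar a_\ell)=\sum_{i=0}^\ell(a_i\Xi_i+\bar a_i\bar\Xi_i),\qquad \bar\Xi_\ell=V^\ell{\bf b}^{(\ell)}_0\cdots{\bf b}^{(\ell)}_{\ell-1}.
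$$

As the ${\bf a}_i$ anticommute, it suffices to show that $\Xi_i=(-V)^{-i}\bar\Xi_i$. Equivalently, the expression must vanish under $a_i\mapsto u^i$, $\bar a_i\mapsto-(-u/V)^i$.

Take the part with $r$ letters $b$. Evaluate the $b$'s on a determinant with generic variables $-\tau_k/V$ ($1\le k\le r$), and the $\bar b$'s on one with variables $\tau_k$ ($r<k\le\ell$). With $\tau_0=-Vu$ and $\bar\tau_0=-u/V$, the coefficients in (8) for the two algebras become

$$
\alpha=V\frac{\bar\tau_0-\tau_k}{\tau_0-\tau_k},\quad \kappa=\frac{(1-V^2)u}{V(\tau-\bar\tau_0)},\qquad
\bar\alpha=\frac{\tau_0-\tau_k}{V(\bar\tau_0-\tau_k)},\quad \bar\kappa=-\frac{(1-V^2)u}{V(\tau-\tau_0)}.
$$

The contributions of $a_\ell$ and $\bar a_\ell$ carry the anticommutation signs $(-1)^{\ell-r}$ and $(-1)^r$. Each is a Vandermonde determinant with a modified last column. Expansion in that column gives the same factor in both cases,

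$$
(-1)^r(-V)^{(1-\ell)r}V^{r-\ell-1}(1-V^2)\,u\prod_{1\le k<l\le\ell}(\tau_l-\tau_k)\prod_{k=1}^r(\bar\tau_0-\tau_k)\prod_{k=r+1}^\ell(\tau_0-\tau_k).
$$

It multiplies the residues of $\tau^\ell/[(\tau-\bar\tau_0)\prod_{k=0}^\ell(\tau-\tau_k)]$, taken at $\tau_0,\dots,\tau_r$ in the first case and at the remaining poles in the second. The sum of all residues is zero, which proves (13).

We apply $\psi\otimes\chi$ to (13), with a weight $-z$ for every $b$. The left side gives a sum over configurations $C$ and their complements $C^c$. By (9) the right side is a Laplace expansion. After rescaling the columns we find

$$
\sum_C\psi(C)\chi(C^c)\,z^{N_o}\propto D(z)=\det\begin{pmatrix}z\,u_j^k&u_j^k\\ (-w_l/V)^k&(-Vw_l)^k\end{pmatrix},\tag{14}
$$

where $-\ell\le k<0$ in the left block and $0\le k\le\ell$ in the right block. The omitted factor is nonzero and independent of $z$.

As an example, for $m=5$ and $N=3$ we get $E=-1-\sqrt{1+4V^2}$ and $D\propto(1+2\gamma^2)z^2+(4+2\gamma^2)z+\gamma^2$ with $\gamma=2V/E$. The $2\times2$ matrix of the moves (3) gives the same result.

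Next we construct the ground-state solution of (10). Exchanging particles and holes maps the two cases of (4) onto each other. We may therefore assume that $N\geq3$ is odd and $s=\sqrt V\le s_0<1$. We use continuation in the coupling, as in [15].

Let $\varphi$ be the odd function with $\varphi'(\lambda)=\sum_ks^{|k|}e^{ik\lambda}$. We consider the equations

$$
\begin{aligned}
X(\lambda)&=m\lambda-\sum_J\varphi(\lambda-\mu_J), & X(\lambda_I)&=2\pi I, & &|I|\le\tfrac{N-1}2,\\
Y(\mu)&=m\mu+\sum_I\varphi(\mu-\lambda_I), & Y(\mu_J)&=2\pi J, & &\tfrac{N+1}2\le|J|\le L-\tfrac{N+1}2,
\end{aligned}\tag{15}
$$

with integers $I,J$. At $s=0$ they are solved by $\lambda_I=2\pi I/N$ and $\mu_J=\pi J/L$. As long as $X'>0$, the Jacobian is a positive diagonal matrix plus an antisymmetric one and hence invertible. The solution then continues analytically in $s$, and it stays real and symmetric about zero.

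Put $\omega_I=e^{i\lambda_I}$, $t_J=e^{i\mu_J}$, $W(\zeta)=\prod(1-\zeta/\omega_I)$ and $\tilde W(\zeta)=\prod(1-\zeta/t_J)$. On the unit circle $e^{iX}$ and $e^{iY}$ are the values of

$$
{\cal X}(\zeta)=\frac{\zeta^m\tilde W(s\zeta)}{s^n\tilde W(\zeta/s)},\qquad {\cal Y}(\zeta)=-\frac{\zeta^ms^NW(\zeta/s)}{W(s\zeta)}.
$$

By (15) there are polynomials $Q$ and $R$, of degrees $2N$ and $2n$, with

$$
Q(\zeta)\tilde W(\zeta)=W(s\zeta)(1-{\cal Y}(\zeta)),\qquad R(\zeta)W(\zeta)=s^n\tilde W(\zeta/s)(1-{\cal X}(\zeta)).\tag{16}
$$

These are particle-hole relations of the kind known from the $t$-$J$ model [16]. For $\hat R(\zeta)=s^{-n}R(s\zeta)$ they give

$$
Q(\zeta)\hat R(\zeta)=(1-{\cal Y}(\zeta))(1-{\cal X}(s\zeta))=1+O(\zeta^{m+1}).\tag{17}
$$

We show that $Q$ and $R$ are even. The symmetry of the roots gives $Q_{2N-k}=-Q_k$ and $\hat R_{2n-k}=s^{2(n-k)}\hat R_k$ for the coefficients. Thus (17) is a polynomial system for $Q_1,\dots,Q_{N-1},\hat R_1,\dots,\hat R_n$, and it is invariant under $\zeta\to-\zeta$. As $s\to0$, our solution tends to even polynomials $Q^0$ and $\hat R^0=\tilde W^0$ with product $1-\zeta^{2L}$.

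The linearized system at $s=0$ says that $\Delta=\tilde W^0\delta Q+Q^0\delta\hat R$ contains only the powers $m+1,\dots,2L$. At the $2N$ roots of $Q^0$ we have $\Delta(1/\zeta)=-\Delta(\zeta)$. Hence $\zeta^{-2L}\Delta(\zeta)+\zeta^{2L}\Delta(1/\zeta)$, whose powers lie between $1-N$ and $N-1$, vanishes identically. This gives $\Delta=0$, and then $\delta Q=\delta\hat R=0$ because $Q^0$ and $\tilde W^0$ are coprime. The solution is therefore locally unique. It is even for small $s$, and by analyticity on the whole branch.

We can now write $Q=\prod(1-\zeta^2/u_j)$ and $R=s^n\prod(1+\zeta^2/w_l)$. Equation (17) and the symmetry under $\zeta\to1/\zeta$ give (10). The $u_j$ are distinct because $Y'>0$. For small $s$ the $w_l$ are distinct too, since the roots of $R$ are asymptotic to $s^{\pm1}t_J$.

It remains to see that the branch reaches $s_0$ for large $m$. The roots stay bounded, because (15) differs from the invertible linear system at $s=0$ by bounded terms. The branch can thus end only at a solution with $\min X'=0$.

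Take any sequence of solutions on the branch, end points included, with $m\to\infty$ and $s\le s_0$. Along a subsequence $s$ converges, and by equicontinuity $X'/m$ and $Y'/m$ converge uniformly to functions $x\ge0$ and $y\ge1$. The $\lambda_I$ fill the circle with density $x/2\pi$. The $\mu_J$ fill a set $S$ with density $y/2\pi$. Its complement $S^c$ consists of two arcs centred at $0$ and $\pi$. These carry the roots of $Q$, so they have equal length. If $\Phi$ denotes convolution with $\varphi'/2\pi$, then $y=1+\Phi x$ and $x=1-\Phi(1_Sy)$. It follows that

$$
y+\Phi^2(1_Sy)=2,\qquad x=\Phi(1+\Phi^2)^{-1}(1_{S^c}y).\tag{18}
$$

The last operator has Fourier coefficients $1/(s^k+s^{-k})$. Its kernel is a periodic sum of hyperbolic secants (a constant for $s=0$), so $x>0$. Consequently $X'\ge cm$ for some $c>0$ and all large $m$, and the branch reaches $s_0$.

In the variable $\Lambda=2\mu-\pi$ both arcs of $S$ become an interval $[-\Lambda_0,\Lambda_0]$. Let $K_z$ act on this interval, with measure $d\Lambda/2\pi$, by the difference kernel

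$$
K_z(\Lambda)=z\sum_{k\ge0}e^{-2|k\eta|+ik\Lambda}+\frac1z\sum_{k<0}e^{-2|k\eta|+ik\Lambda},\qquad K(\Lambda)=K_1(\Lambda)=\frac{\sinh2|\eta|}{\cosh2\eta-\cos\Lambda}.\tag{19}
$$

The first equation in (18) has a unique solution, since $\Phi^2$ is a positive operator. This solution is therefore $\pi$-periodic, and as a function of $\Lambda$ it obeys

$$
(1+K)y=2,\qquad \int_{-\Lambda_0}^{\Lambda_0}y\,\frac{d\Lambda}{2\pi}=\nu,\tag{20}
$$

with $\nu=\lim n/m$. The integral is the maximum of $2(1,g)-\frac12(g,(1+K)g)$ over functions $g$ on the interval, and the maximizer is analytic. Hence it increases strictly from $0$ to $1$ as $\Lambda_0$ goes from $0$ to $\pi$. Thus $\nu$ determines $\Lambda_0$, and no subsequence is needed.

We also need some sharper estimates. We write $\approx$ for equality up to errors exponentially small in $m$, uniformly for $s\le s_0$. Since $X'\ge cm$, the function ${\cal X}$ is exponentially small on a fixed circle just inside the unit circle, and exponentially large on one just outside. Let $g$ be analytic in a fixed annulus around $|\zeta|=1$, and let $g_-$ be its part with negative powers. Integration over the two circles gives, for $|\zeta|=1$,

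$$
\sum_I\frac{g(\omega_I)}{X'(\lambda_I)}\approx\int_{-\pi}^{\pi} g(e^{i\lambda})\frac{d\lambda}{2\pi},\qquad
\sum_I\frac{g(\omega_I)}{X'(\lambda_I)(1-\zeta/\omega_I)}\approx\frac{g(\zeta)}{1-{\cal X}(\zeta)}-g_-(\zeta).\tag{21}
$$

For $|\zeta|\le s_0$ the first formula yields $\ln W(\zeta)\approx-\ln\tilde W(s\zeta)$. As $|{\cal Y}(\zeta)|\le|\zeta|^m$, we find from (16)

$$
\ln Q(\zeta)+\ln\tilde W(\zeta)+\ln\tilde W(s^2\zeta)\approx0.\tag{22}
$$

The odd part of (22) does not contain $Q$. By the Schwarz lemma the odd part of $\ln\tilde W$ is then exponentially small in this disc. With the symmetry of the roots this gives

$$
\tilde W(-s^{\pm1}\omega_I)/\tilde W(s^{\pm1}\omega_I)\approx1,\qquad {\cal X}(-\omega_I)\approx-1.\tag{23}
$$

We now bring (14) into a form suited to the limit, first for small $s$. A vector $(c_k)$ defines the even functions $f_+=\sum_{k\ge0}c_k\zeta^{2k}$ and $f_-=\sum_{k<0}c_k\zeta^{2k}$. The particle rows of (14) evaluate $f_++zf_-$ at the roots of $Q$. The hole rows evaluate $f_+(s\zeta)+f_-(\zeta/s)$ at the roots of $R$. On the subspace where the hole rows vanish, whose dimension is at least $N$, we consider

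$$
F(\zeta)=\frac{f_+(s\zeta)+{\cal X}(\zeta)f_-(\zeta/s)}{1-{\cal X}(\zeta)},\qquad \Gamma(\zeta)=\frac{f_+(\zeta)+z{\cal Y}(\zeta)f_-(\zeta)}{1-{\cal Y}(\zeta)}.
$$

Both functions are regular at zero and vanish at infinity. The poles of $F$ at the roots of $R$ cancel, so that

$$
F(\zeta)=\sum_I\frac{\xi_I}{X'(\lambda_I)(1-\zeta/\omega_I)},\qquad \xi_I=f_+(s\omega_I)+f_-(\omega_I/s).\tag{24}
$$

If $F=0$ then $f_\pm=0$, because ${\cal X}$ is not even. The $\xi_I$ are therefore coordinates on the subspace, and the hole rows are independent. Up to a nonzero constant, $D(z)$ is the determinant of the particle rows in these coordinates.

At the zeros and poles of ${\cal X}$ and ${\cal Y}$ we have

$$
F(t_J/s)=f_+(t_J),\quad F(st_J)=-f_-(t_J),\quad \Gamma(s\omega_I)=f_+(s\omega_I),\quad \Gamma(\omega_I/s)=-zf_-(\omega_I/s).
$$

We expand $\Gamma$ in partial fractions, form $\Gamma(s\omega_I)-\Gamma(\omega_I/s)$, and separate the roots of $Q$ from the $t_J$. The result is

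$$
\sum_{Q(e^{i\mu})=0}\frac{\varphi'(\lambda_I-\mu)}{Y'(\mu)}(f_++zf_-)(e^{i\mu})=\big((T_z+M_z)\xi\big)_I,\tag{25}
$$

where $(T_z\xi)_I=f_+(s\omega_I)+zf_-(\omega_I/s)$ and

$$
(M_z)_{II'}=\sum_J\frac{\varphi'(\lambda_I-\mu_J)\,\phi_z(\mu_J-\lambda_{I'})}{Y'(\mu_J)X'(\lambda_{I'})},\qquad \phi_z(\lambda)=z\sum_{k\ge0}s^ke^{ik\lambda}+\sum_{k<0}s^{|k|}e^{ik\lambda}.
$$

Evaluating $F$ at $-\omega_I$ and using the evenness of $f_\pm$, we obtain

$$
T_z=\frac{1+z}2+\frac{1-z}2{\cal J},\qquad ({\cal J}\xi)_I=2F(-\omega_I)-\frac{1+{\cal X}(-\omega_I)}{1-{\cal X}(-\omega_I)}\,\xi_I.\tag{26}
$$

The left side of (25) is a combination of the particle rows with coefficients independent of $z$. Hence $\det(T_z+M_z)$ is a constant times $D(z)$. Moreover $T_1=1$, and $M_1$ is similar to a positive semidefinite matrix. Neither the constant nor $D(1)$ can therefore vanish. In particular $\psi$ and $\chi$ are nonzero and have the same energy.

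This energy is the lowest one. At $V=0$ the parities of the gaps are conserved. If $2d$ gaps are odd, the numbers $\lfloor g_i/2\rfloor$ are the gaps of free fermions on $L-d$ sites. Their lowest energy is $-2\sum_{|j|<N/2}\cos(2\pi j/(L-d))$, which increases strictly with $d$. The sector $d=0$ is connected, so the ground state at $V=0$ is simple. Its energy is the limit of (12) as $s\to0$. For small $s$, both $\psi$ and $\chi$ are thus the ground state, and

$$
\langle z^{N_o}\rangle=\frac{\det(T_z+M_z)}{\det(1+M_1)}.\tag{27}
$$

By (23), equations (24) and (26) define the right side as an analytic function on $0<s\le s_0$. The ground state is simple there and hence analytic too. So (12) and (27) describe it on the whole interval.

To take the limit in (27) we show that ${\cal J}$ is almost an involution. Write $F=H/W$ with a polynomial $H$ of degree less than $N$. From (16) and the evenness of $R$ we get

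$$
\xi_I=d_IH(\omega_I),\qquad 2F(-\omega_I)=\frac{2\tilde W(\omega_I/s)}{(1-{\cal X}(-\omega_I))\tilde W(-\omega_I/s)}\,d_IH(-\omega_I),\qquad d_I=\frac{R(\omega_I)}{s^n\tilde W(\omega_I/s)}.
$$

By (23) the prefactor in the middle formula is $\approx1$. The entries of ${\cal J}$ are bounded, since $cm\le X'\le m$ and (23) keeps $-\omega_I$ at a distance at least of order $1/m$ from every $\omega_{I'}$. Thus ${\cal J}$ differs by an exponentially small matrix from the involution $H(\zeta)\to H(-\zeta)$. For fixed $z\neq0$ it follows that $T_z^{-1}$ is polynomially bounded and that $z^{-(N-1)/2}\det T_z\approx1$.

On vectors $\xi_I=g(\omega_I)$ with $g$ as in (21), we have $({\cal J}\xi)_I\approx(g-2g_-)(-\omega_I)$. Up to such errors, $T_z$ multiplies the positive odd and the negative even powers in $g$ by $z$ and leaves the others unchanged. We now use $\det(1+AB)=\det(1+BA)$ and sum over $I$ by (21). This turns $\det(1+T_z^{-1}M_z)$ into the determinant of a matrix with entries $\approx\delta_{JJ'}+k_z(\mu_J-\mu_{J'})/Y'(\mu_{J'})$, where

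$$
k_z(\mu)=K_z(2\mu)+\sum_{k\ {\rm odd}}V^{|k|}e^{ik\mu}.\tag{28}
$$

Sums over $J$ with weight $1/Y'(\mu_J)$ converge to integrals over $S$. By Hadamard's bound the determinant converges to the Fredholm determinant of $k_z$ on $S$. This factorizes over the functions which are even and odd under $\mu\to\mu+\pi$. The first factor is $\det(1+K_z)$. The second is positive and independent of $z$, so it cancels in (27). We arrive at

$$
\lim\langle z^h\rangle=\frac{\det(1+K_z)}{\det(1+K)}\qquad(z\ne0).\tag{29}
$$

By the exchange of particles and holes, (29) also holds for $V>1$, with $\nu=\lim N/m$. Since $K_{-1}=-K$, equations (5) give our main result:

$$
\boxed{\begin{aligned}
P&=\frac{2-\rho}{\rho}\,\frac{\det(1-K)}{\det(1+K)}, & \nu&=\frac{2(1-\rho)}{2-\rho}, & &0<V<1,\\
\Pi&=\left(1-\frac\rho2\right)\frac{\det(1-K)}{\det(1+K)}, & \nu&=\frac{\rho}{2-\rho}, & &V>1.
\end{aligned}}\tag{30}
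$$

Here $K$ is the operator (19), and $\Lambda_0$ is fixed by (20). The kernel has mean value one over a full period and is at least $\tanh|\eta|$. Therefore

$$
0\le K\le1-(1-\Lambda_0/\pi)\tanh|\eta|,\tag{31}
$$

and both order parameters are strictly positive for all $0<\rho<1$.

As a by-product, the coefficient of $\zeta^2$ in (22) gives the ground-state energy. For $V>1$ we find $E/L\to-4\cosh\eta\int\sigma\cos\Lambda\,d\Lambda$ with $\sigma=(1-\rho/2)y/2\pi$. For the present boundary conditions this proves the expression obtained in [2] from bound pairs of complex momenta.

Several limits of (30) are explicit. For small $V$ only the modes $k=0,\pm1$ of (19) are needed, and

$$
P=1-4V^2\left(1-\rho+\frac{\sin^2\pi\rho}{\pi^2\rho}\right)+O(V^4).\tag{32}
$$

For $V\to\infty$ we get $\Pi=1-\rho$, the value for tightly bound pairs.

For $V<1$ and $\rho\to0$ the number $\delta=1-\Lambda_0/\pi$ is small. Integration of (18) over the circle gives $\rho/(2-\rho)=1-\nu\simeq\delta/2$. The largest eigenvalue of $K$ is $1-\delta+O(\delta^2)$, and the others tend to $V^{2|k|}$, $k\ne0$. Hence

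$$
\lim_{\rho\to0}P=\prod_{k=1}^\infty\left(\frac{1-V^{2k}}{1+V^{2k}}\right)^2,\tag{33}
$$

which is Baxter's formula [7]. Equation (30) extends it to a finite density of moving charges.

Finally let $V\to1$ from either side at fixed $\rho$. Then $K$ tends strongly to the identity, so $\Lambda_0\to\pi\nu$. The logarithm of the ratio in (30) is $-2\sum_{j\ {\rm odd}}{\rm tr}K^j/j$. Rescaling $\Lambda$ by $\eta$ gives $|\eta|\,{\rm tr}K^j\to\nu/j$ for fixed $j$. Jensen's inequality gives ${\rm tr}K^j\le(\Lambda_0/\pi)\coth j|\eta|$, and (31) makes the terms with $j>\eta^{-2}$ negligible. We may thus sum the limits, with the result

$$
\ln P\simeq-\frac{\pi^2(1-\rho)}{2(2-\rho)\,\eta}\quad(\eta\to+0),\qquad \ln\Pi\simeq-\frac{\pi^2\rho}{4(2-\rho)\,|\eta|}\quad(\eta\to-0).\tag{34}
$$

The line $V=1$ therefore separates two ordered phases, and both order parameters have an essential singularity on it. Below the line the model is a metal with a spontaneous excess of charge on one chain. The contraction (3) maps this local order to a hidden order of the chain with correlated hopping, of the kind observed in [5]. Above the line the parity order is present at all densities, including those where the density correlations were found in [2] to dominate the pair correlations. The results (30) concern the expectation values (2). For the corresponding two-point functions we have proved the lower bounds $P^2$ and $\Pi^2$ on their spatial averages. We expect equality at large distances but have not shown it.
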